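\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\AA{\mathcal{A}}
\def\BB{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\FF{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\II{\mathcal{I}}
\def\OO{\mathcal{O}}
\def\TT{\mathcal{T}}
\def\Db{\mathrm{D}^{\mathrm{b}}}
\def\RlHom{R\mathcal{H}om}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Stability on Blow Ups by Gluing, and Counterexamples without Walls}
\author{Claude}
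\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Martinez and Schmidt. The first says that the conjectural inequality of Bayer, Macr\`i, and Toda fails on a threefold in which a divisor contracts to a point. We deduce it directly from the classical Bogomolov inequality. The second transports Bridgeland stability conditions from a threefold to its blow up at a point. We prove it by gluing t-structures, with no sheaves of algebras and no tilting on the blow up. The argument applies to every stability condition for which the skyscraper sheaf of the point is stable of phase one.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The first general proposal for constructing Bridgeland's stability conditions \cite{Bri07} on a smooth projective threefold $X$ was made by Bayer, Macr\`i, and Toda \cite{BMT14}. It starts from an ample divisor $H$, a $\Q$-divisor $B_0$, and real numbers $\alpha>0$ and $\beta$, and it tilts the category of coherent sheaves twice (see Section \ref{sec:prelim}). The second tilt is governed by the slope
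\[
\nu_{\alpha,\beta}=\frac{H\cdot\ch_2^B-\frac{\alpha^2}{2}H^3\cdot\ch_0^B}{H^2\cdot\ch_1^B},
\qquad B=B_0+\beta H,\qquad \ch^B=e^{-B}\cdot\ch,
\]
and the construction succeeds if the following is true.

\begin{conj}[{\cite[Conjecture 1.3.1]{BMT14}}]
\label{conj:bmt}
If $F$ is $\nu_{\alpha,\beta}$-stable of slope zero, then
\[
\ch_3^B(F)\le\frac{\alpha^2}{6}H^2\cdot\ch_1^B(F).
\]
\end{conj}

Known cases include $\P^3$ \cite{Mac14}, Fano threefolds of Picard rank one \cite{Li19}, and abelian threefolds \cite{MP16,BMS16}. The first counterexamples were the blow up of $\P^3$ at a point \cite{Sch17} and Calabi-Yau threefolds containing a plane \cite{Kos18}. A weaker inequality still produces an upper half-plane of stability conditions.

\begin{question}[\cite{BMSZ17}]
\label{q:gamma}
Given $H$ and $B_0$, can one find $\Gamma\in A_1(X)_\Q$ with $\Gamma\cdot H\ge0$ such that Conjecture \ref{conj:bmt} holds for all $(\alpha,\beta)$ once $\Gamma\cdot\ch_1^B(F)$ is added to the right hand side?
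\end{question}

Martinez and Schmidt \cite{MS19} proved two theorems relating these inequalities to birational geometry. The purpose of this article is to simplify both proofs.

\begin{thm}[{cf.\ \cite[Theorem 1.1]{MS19}}]
\label{thm:counter}
Suppose that a birational morphism $\pi\colon X\to Y$ from a smooth projective threefold to a projective threefold contracts an effective divisor $D$ to a point, and that $-D$ is $\pi$-ample. Then Conjecture \ref{conj:bmt} is false on $X$ for $B_0=0$ and suitable $H$, $\alpha$, $\beta$. It is violated by one of the stable factors of $\OO_D$, and by $\OO_D$ itself if $D$ is integral.

The conjecture is also false on every smooth Weierstra{\ss} elliptic Calabi-Yau threefold over a del Pezzo surface.
\end{thm}

The statement in \cite{MS19} names $\OO_D$ for any effective $D$, while the proof there is written for integral $D$. For non-reduced $D$ it can be necessary to pass to a stable factor (Remark \ref{rmk:nonreduced}), so we add an argument for general $D$. The original proof obtains tilt stability of $\OO_D$ from the large volume limit, the structure theorem for walls, and the bound on their radii in \cite{CH18}. We replace these by one application of the classical Bogomolov inequality.

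\begin{thm}[{\cite[Theorem 1.2]{MS19}}]
\label{thm:blowup}
Let $X$ be a smooth projective threefold on which the answer to Question \ref{q:gamma} is yes for some $H$ and $B_0$. Let $f\colon\tilde X\to X$ be the blow up of any point $P$, with exceptional divisor $E$. Then the resulting upper half-plane of stability conditions on $X$ embeds into the space of stability conditions on $\tilde X$.

At every point of the image, $\C(x)$ is stable for $x\in\tilde X\setminus E$ and strictly semistable for $x\in E$.
\end{thm}

The proof in \cite{MS19} uses Toda's equivalence \cite{Tod13} between $\Db(\tilde X)$ and the derived category of a sheaf of algebras on $X$. It repeats both tilts for modules over this sheaf, and shows that slope semistability and tilt semistability survive when the module structure is forgotten. The later treatment by Zhang \cite{Zha25} also goes through Toda's equivalence and the two tilts. We keep only the underlying functor, which up to a twist is
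\[
\Phi(F)=Rf_*\bigl(F(-E)\oplus F\oplus F(E)\bigr).
\]
Our main observation is that $\Phi^{-1}(\AA)$ is a heart whenever $\AA$ is a heart in which $\C(P)$ is simple. It is therefore irrelevant how $\AA$ was constructed. The stability conditions we obtain are those of \cite{MS19} (Remark \ref{rmk:compare}). We also prove their support property, with respect to the lattice used on $X$, and the continuity of the embedding. These two points are not written out in \cite{MS19}.

Gluing t-structures \cite{BBD82} along the kernel of $Rf_*$ is the idea behind Bridgeland's perverse coherent sheaves \cite{Bri02}; see \cite{Kar24} for its use on blown up surfaces. The closest construction is due to Chou \cite{Cho26}, who lifts any stability condition on $X$ to a \emph{weak} one on $\tilde X$, with central charge vanishing on that kernel. Our heart is one of the glued hearts considered there. What we add is the t-exactness of $\Phi$, which supplies a central charge that vanishes on no non-zero object of the heart. Defining hearts as preimages goes back to \cite{Pol07,MMS09}. Finally, Li \cite{Li26} has shown that every smooth projective variety carries stability conditions. All skyscraper sheaves are stable in that construction, so it does not give Theorem \ref{thm:blowup}, and we do not use it.

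\subsection*{Notation}
\begin{center}
\begin{tabular}{r l}
$X$ & smooth projective threefold over $\C$\\
$\C(x)$, $\II_x$ & skyscraper sheaf and ideal sheaf of a point $x$\\
heart & heart of a bounded t-structure\\
$f_*$, $f^*$, $\otimes$ & derived functors, from now on\\
$\phi^+_\sigma(F)$, $\phi^-_\sigma(F)$ & largest and smallest phase of a Harder-Narasimhan factor of $F$
\end{tabular}
\end{center}

\section{Preliminaries}
\label{sec:prelim}

Fix $H$ and $B_0$. Slopes with vanishing denominator are $+\infty$. For sheaves we use the slope $\mu=H^2\cdot\ch_1^B/(H^3\cdot\ch_0)$. The classical Bogomolov inequality \cite[Theorem 7.3.1]{HL10}, combined with the Hodge index theorem, says that a torsion-free $\mu$-semistable sheaf $F$ satisfies
\begin{equation}
\label{eq:bogomolov}
2\,(H^3\cdot\ch_0(F))\,(H\cdot\ch_2^B(F))\le(H^2\cdot\ch_1^B(F))^2.
\end{equation}

Given a heart with a slope function, let $\TT$ consist of the objects whose non-zero quotients all have positive slope, and $\FF$ of those whose non-zero subobjects all have slope at most zero. The \emph{tilt} is the extension closure $\langle\FF[1],\TT\rangle$. Tilting $\Coh(X)$ by $\mu$ gives the heart $\Coh^\beta(X)$, on which $H^2\cdot\ch_1^B\ge0$. Tilting $\Coh^\beta(X)$ by $\nu_{\alpha,\beta}$ gives the heart $\AA^{\alpha,\beta}(X)$. An object $F\in\Coh^\beta(X)$ is \emph{$\nu_{\alpha,\beta}$-stable} if $\nu_{\alpha,\beta}(A)<\nu_{\alpha,\beta}(F/A)$ for all $0\ne A\subsetneq F$. We need a single, well known, property of the double tilt.

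\begin{lem}
\label{lem:simple}
For every $x\in X$ the sheaf $\C(x)$ is a simple object of $\AA^{\alpha,\beta}(X)$.
\end{lem}

\begin{proof}
Let $\BB$ be $\Coh(X)$ or $\Coh^\beta(X)$, and assume that $\C(x)$ is simple in $\BB$. We show that it is simple in the tilt. Its slope is $+\infty$, so it lies in $\TT$. A non-zero subobject $G$ of $\C(x)$ in the tilt lies in $\TT$. The map $G\to\C(x)$ is non-zero, hence surjective in $\BB$, and its kernel $K$ lies in $\FF$. If $K\ne0$, then $K$ and $G$ have the same slope, which is impossible. Thus $G=\C(x)$.
\end{proof}

Let $\DD$ be a triangulated category and $v\colon K(\DD)\to\Lambda$ a homomorphism to a lattice of finite rank. Fix a norm on $\Lambda_\R$. A homomorphism $Z\colon\Lambda\to\C$ is a \emph{stability function} on a heart $\AA$ if every non-zero $F\in\AA$ has $Z(F):=Z(v(F))\in\R_{>0}\,e^{i\pi\phi}$ for some \emph{phase} $\phi\in(0,1]$. If Harder-Narasimhan filtrations exist, then $\sigma=(\AA,Z)$ is a \emph{pre-stability condition}. It is a \emph{stability condition} if it also has the \emph{support property}: there is a constant $C$ with $\|v(F)\|\le C|Z(F)|$ for all semistable $F$. The space $\Stab_v(\DD)$ of stability conditions is topologized by $Z$ and the distance $d(\sigma,\tau)=\sup_{F\neq0}|\phi^\pm_\sigma(F)-\phi^\pm_\tau(F)|$. We use two general results.

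\begin{lem}[{\cite[Corollary 3.6]{Bay19}}]
\label{lem:hn}
Let $Z$ be a stability function on $\AA$, and let $F\in\AA$. If the subobjects $G\subset F$ with $\Re Z(G)<\max\{0,\Re Z(F)\}$ have only finitely many classes $v(G)$, then $F$ has a Harder-Narasimhan filtration.
\end{lem}

\begin{thm}[{\cite[Theorem 7.1]{Bri07}, \cite[Theorem 1.2]{Bay19}, \cite[Proposition 7.6]{BS15}}]
\label{thm:deform}
The map $\Stab_v(\DD)\to\Hom(\Lambda,\C)$ is a local homeomorphism. Its local inverse $W\mapsto\sigma_W$ at $\sigma=(\AA,Z)$ satisfies $d(\sigma,\sigma_W)=O(\|W-Z\|)$. A given $\sigma$-stable object is $\sigma_W$-stable for all $W$ close to $Z$.
\end{thm}

Now suppose that $\Gamma$ answers Question \ref{q:gamma}. Fix $s>\frac16$, let $\Lambda$ be the image of
\[
v=\bigl(H^3\cdot\ch_0,\ H^2\cdot\ch_1^{B_0},\ H\cdot\ch_2^{B_0},\ \ch_3^{B_0}-\Gamma\cdot\ch_1^{B_0}\bigr),
\]
and put
\[
Z_{\alpha,\beta}=-\ch_3^B+(s\alpha^2H^2+\Gamma)\cdot\ch_1^B+i\Bigl(H\cdot\ch_2^B-\frac{\alpha^2}{2}H^3\cdot\ch_0^B\Bigr).
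\]
The pairs $\sigma_{\alpha,\beta}=(\AA^{\alpha,\beta}(X),Z_{\alpha,\beta})$ form a continuous family in $\Stab_v(\Db(X))$; see \cite{BMT14} and \cite[Section 8]{BMS16}, and \cite[Section 2]{BMSZ17} for the term $\Gamma$. This is the upper half-plane from which Theorem \ref{thm:blowup} starts. An object is stable of phase one exactly when it is simple in the heart and has real central charge. So by Lemma \ref{lem:simple} each $\C(x)$ is $\sigma_{\alpha,\beta}$-stable of phase one.

\section{Counterexamples}

In this section $B_0=0$, and we write $\ch^\beta$ for $\ch^B$. For a sheaf of dimension two put $\hat\mu=H\cdot\ch_2/(H^2\cdot\ch_1)$, so that $\nu_{\alpha,\beta}=\hat\mu-\beta$. A pure sheaf $F$ of dimension two is \emph{stable} if $\hat\mu(T)<\hat\mu(F)$ for all $0\ne T\subset F$ with $\dim F/T=2$. Equivalently, all its proper pure quotients of dimension two have larger slope.

\begin{lem}
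\label{lem:tilt}
Let $F$ be a stable sheaf of dimension two, and let $\beta=\hat\mu(F)$. Then $F$ is $\nu_{\alpha,\beta}$-stable of slope zero for all $\alpha>H^2\cdot\ch_1(F)/H^3$.
\end{lem}

\begin{proof}
Write $N$ and $d$ for the numerator and the denominator of $\nu=\nu_{\alpha,\beta}$. Then $N(F)=0$, and $N\le0$ on subsheaves of $F$. Let $0\to A\to F\to Q\to0$ be exact in $\Coh^\beta(X)$ with $A,Q\ne0$. Then $A$ is a sheaf, and the kernel $\HH^{-1}(Q)$ of the map of sheaves $A\to F$ is torsion-free. Hence the torsion subsheaf $T$ of $A$ embeds into $F$.

If $A=T$, then $Q=F/T$. The inequality $\nu(A)<\nu(Q)$ holds by stability of $F$ if $\dim Q=2$, and because $\nu(Q)=+\infty$ otherwise.

If $A\ne T$, let $A_j$ be the Harder-Narasimhan factors of $A/T$ for $\mu$. We have $d(A_j)>0$ since $A\in\Coh^\beta(X)$, and $\sum_jd(A_j)=d(F)-d(T)-d(Q)\le d(F)$. Each $A_j$ has rank at least one, so \eqref{eq:bogomolov} and $N(T)\le0$ give
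\[
2H^3N(A)\le\sum_jd(A_j)^2-(\alpha H^3)^2\le d(F)^2-(\alpha H^3)^2<0.
\]
Therefore $\nu(A)<0<\nu(Q)$.
\end{proof}

\subsection{Contracting divisors}
\label{subsec:contract}

In the situation of Theorem \ref{thm:counter}, let $L$ be the pullback of a sufficiently ample divisor on $Y$. We only use that $D$ is effective and non-zero, and that
\begin{equation}
\label{eq:setup}
\text{$L$ is nef,\quad $L$ has degree zero on all curves in $D$,\quad $L-D$ is ample.}
\end{equation}
For $m\ge1$ the divisor $H=mL-D$ is ample. In an intersection number involving a divisor supported on $D$, we may replace $H$ by $-D$. In particular $D^3=H^2\cdot D>0$. Moreover $H^3=m^3L^3-D^3$, and the case $m=1$ shows $L^3>D^3$.

\medskip
\noindent\emph{Integral $D$.} The sheaf $\OO_D$ is stable, since it has no proper quotient of dimension two. From
\[
e^{D/2}\ch(\OO_D)=e^{D/2}-e^{-D/2}=D+\frac{D^3}{24}
\]
we read off $\hat\mu(\OO_D)=\frac12$ and $\ch_3^{1/2}(\OO_D)=D^3/24$. Take $m=2$, so that $H^2\cdot D/H^3<\frac17$. By Lemma \ref{lem:tilt}, Conjecture \ref{conj:bmt} applies to $\OO_D$ at $(\alpha,\beta)=(\frac14,\frac12)$. It asserts $D^3/24\le D^3/96$, which is false.

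\begin{rmk}
\label{rmk:nonreduced}
Let $E$ be the exceptional divisor of the blow up of a smooth point. Then $D=2E$ satisfies the hypotheses of Theorem \ref{thm:counter}. For every polarization $H$ we have $H\cdot E^2<0$, so the subsheaf $\OO_E(-E)\subset\OO_{2E}$ has larger slope than the quotient $\OO_E$. Thus $\OO_{2E}$ is never tilt semistable, and cannot itself be the counterexample.
\end{rmk}

\noindent\emph{Arbitrary $D$.} Starting from $D_0=0$, choose divisors $D_{i-1}<D_i\le D$ such that
\[
F_i=\OO(-D_{i-1})/\OO(-D_i)
\]
has the least possible slope $\beta_i=\hat\mu(F_i)$, and $D_i$ is minimal with this property. Stop when $D_n=D$. These choices do not depend on $m$. Since $X$ is smooth, the pure two-dimensional quotients of $F_i$ are the sheaves $\OO(-D_{i-1})/\OO(-C)$ with $D_{i-1}<C\le D_i$. So each $F_i$ is stable. Also $\beta_i\le\beta_{i+1}$, as otherwise $D_{i+1}$ would have given a smaller slope than $D_i$. The $F_i$ are the stable factors of $\OO_D$.

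Let $C$ be an $\R$-divisor supported on $D$. We have $H\cdot L^2>0$ and $H\cdot L\cdot C=0$. The Hodge index theorem on a smooth surface in a multiple of $H$ gives $D\cdot C^2=-H\cdot C^2\ge0$, with strict inequality if $C$ is effective and non-zero. Hence the functions $g_i(t)=(tD-D_i)^3$ have non-negative derivative, and
\[
\beta_1=\frac{D\cdot D_1^2}{2H^2\cdot D_1}>0,\qquad
1-\beta_n=\frac{D\cdot(D-D_{n-1})^2}{2H^2\cdot(D-D_{n-1})}>0.
\]
Since $6\ch_3^t(F_i)=g_{i-1}(t)-g_i(t)$, we obtain
\[
6\sum_{i=1}^n\ch_3^{\beta_i}(F_i)=\bigl(\beta_1^3+(1-\beta_n)^3\bigr)D^3+\sum_{i=1}^{n-1}\bigl(g_i(\beta_{i+1})-g_i(\beta_i)\bigr)>0.
\]
Pick $i$ with $\ch_3^{\beta_i}(F_i)>0$, and then $\alpha>0$ with $\ch_3^{\beta_i}(F_i)>\frac{\alpha^2}{6}H^2\cdot\ch_1(F_i)$. Neither side depends on $m$, whereas $H^3\to\infty$. For $m\gg0$, Lemma \ref{lem:tilt} shows that $F_i$ violates Conjecture \ref{conj:bmt} at $(\alpha,\beta_i)$.

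\subsection{Weierstra{\ss} threefolds}

Let $p\colon X\to S$ be a smooth Weierstra{\ss} elliptic Calabi-Yau threefold over a del Pezzo surface, and let $\Theta\cong S$ be its section. Put $M=\Theta-p^*K_S$. By adjunction $M|_\Theta$ is trivial. On curves not contained in $\Theta$, both $\Theta$ and $-p^*K_S$ have non-negative degree. So $M$ is nef. It is also $p$-ample, and thus $M-kp^*K_S$ is ample for some $k\ge1$. Then
\[
k(2M-\Theta)=(M-kp^*K_S)+(k-1)M
\]
is ample. Therefore \eqref{eq:setup} holds for $L=2M$ and $D=\Theta$, and $\OO_\Theta$ is a counterexample by Section \ref{subsec:contract}. This completes the proof of Theorem \ref{thm:counter}.

\section{Blowing up a point}

Let $f\colon\tilde X\to X$ be the blow up of $P$, with exceptional divisor $E\cong\P^2$. Put
\[
V=\OO(-E)\oplus\OO\oplus\OO(E),\qquad \Phi=f_*(-\otimes V)\colon\Db(\tilde X)\to\Db(X).
\]
We first compute some values of $\Phi$. Let $S_1=\OO_E(-2)[2]$ and $S_2=\OO_E(-1)$. As $\OO(E)|_E=\OO_E(-1)$, the cohomology of line bundles on $\P^2$ gives
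\begin{equation}
\label{eq:S}
\Phi(S_1)\cong\Phi(S_2)\cong\C(P).
\end{equation}
Pushing forward the sequence $0\to\OO(-E)\to\OO\to\OO_E\to0$ and its twist by $E$ shows that $f_*V=\II_P\oplus\OO_X^{\oplus2}$. Let $f^!$ be the right adjoint of $f_*$. Since $V\cong V^\vee$, the projection formula and Grothendieck duality give, for $A\in\Db(X)$,
\begin{equation}
\label{eq:pullbacks}
\Phi(f^*A)\cong(\II_P\otimes A)\oplus A^{\oplus2},\qquad
\Phi(f^!A)\cong\RlHom(\II_P,A)\oplus A^{\oplus2}.
\end{equation}

In the next two statements, $(\DD^{\le0},\DD^{\ge0})$ is any bounded t-structure on $\Db(X)$ whose heart $\AA$ contains $\C(P)$ as a simple object.

\begin{lem}
\label{lem:ideal}
We have $\II_P\otimes\DD^{\le0}\subset\DD^{\le0}$ and $\RlHom(\II_P,\DD^{\ge0})\subset\DD^{\ge0}$.
\end{lem}

\begin{proof}
Let $\iota$ be the inclusion of $P$. Complexes of vector spaces split, so by adjunction the triangle $\II_P\otimes A\to A\to\iota_*\iota^*A$ takes the form
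\[
\II_P\otimes A\to A\to\bigoplus_k\Hom(A,\C(P)[k])^\vee\otimes\C(P)[k],
\]
where the second map is coevaluation. If $A\in\DD^{\le0}$, then only $k\ge0$ occur, and the third term lies in $\DD^{\le0}$. It remains to see that the induced map on $A^0=\HH^0_\AA(A)$, namely
\[
A^0\to\Hom(A^0,\C(P))^\vee\otimes\C(P),
\]
is surjective in $\AA$. As $\C(P)$ is simple, a non-zero cokernel would surject onto $\C(P)$. This would give a non-zero element of $\Hom(A^0,\C(P))$ that vanishes on $A^0$, which is absurd.

Dually, the triangle $\iota_*\iota^!A\to A\to\RlHom(\II_P,A)$ takes the form
\[
\bigoplus_k\Hom(\C(P)[-k],A)\otimes\C(P)[-k]\to A\to\RlHom(\II_P,A).
\]
If $A\in\DD^{\ge0}$, then only $k\ge0$ occur. The evaluation $\Hom(\C(P),A^0)\otimes\C(P)\to A^0$ is injective because $\C(P)$ is simple. So the third term lies in $\DD^{\ge0}$.
\end{proof}

\begin{prop}
\label{prop:heart}
The category $\tilde\AA=\{F\in\Db(\tilde X):\Phi(F)\in\AA\}$ is a heart. The functor $\Phi$ is t-exact, and $\Phi(F)=0$ implies $F=0$.
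\end{prop}

\begin{proof}
By Orlov's blow up formula \cite[Theorem 4.3]{Orl92}, the kernel $\CC$ of $f_*$ is generated by the exceptional pair $(S_1,S_2)$. There are no negative Ext groups between sheaves, so $\Hom(S_1,S_2[k])=0$ for $k\le0$. An exceptional collection with this property generates a heart under extensions \cite[Lemma 3.14]{Mac07}. Give $\CC$ the corresponding t-structure. By \eqref{eq:S}, $\Phi$ sends an iterated extension of $r$ objects $S_i$ to an object of length $r$ in $\AA$. So $\Phi|_\CC$ is t-exact and kills no non-zero object. Since $f_*$ is a direct summand of $\Phi$, the last assertion follows.

The two adjoints $f^*$ and $f^!$ of $f_*$ are fully faithful, because $f_*\OO_{\tilde X}=\OO_X$. Thus $\Db(\tilde X)$ is a recollement of $\CC$ and $\Db(X)$, and each object $F$ has adjunction triangles
\[
f^*f_*F\to F\to F',\qquad F''\to F\to f^!f_*F,\qquad F',F''\in\CC.
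\]
The gluing theorem \cite[Th\'eor\`eme 1.4.10]{BBD82} says that
\[
\tilde\DD^{\le0}=\{F: f_*F\in\DD^{\le0},\ F'\in\CC^{\le0}\},\qquad
\tilde\DD^{\ge0}=\{F: f_*F\in\DD^{\ge0},\ F''\in\CC^{\ge0}\}
\]
is a t-structure. Apply $\Phi$ to the first triangle for $F\in\tilde\DD^{\le0}$. The left term lies in $\DD^{\le0}$ by \eqref{eq:pullbacks} and Lemma \ref{lem:ideal}, and the right term does by the first paragraph. Hence $\Phi(F)\in\DD^{\le0}$. In the same way the second triangle gives $\Phi(\tilde\DD^{\ge0})\subset\DD^{\ge0}$.

So $\Phi$ commutes with truncation, and a truncation of $F$ vanishes if and only if the same truncation of $\Phi(F)$ does. Therefore the glued t-structure is bounded, and its heart is $\tilde\AA$.
\end{proof}

Let $v\colon K(X)\to\Lambda$ be any homomorphism to a lattice of finite rank, and use $\tilde v=v\circ\Phi$ on $\tilde X$. Thus $Z\colon\Lambda\to\C$ assigns the central charge $Z(\Phi(F))$ to $F\in\Db(\tilde X)$. Let $U\subset\Stab_v(\Db(X))$ be the set of stability conditions for which $\C(P)$ is stable of phase one.

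\begin{thm}
\label{thm:lift}
For every $\sigma=(\AA,Z)\in U$, the pair $\tilde\sigma=(\tilde\AA,Z)$ is a pre-stability condition on $\Db(\tilde X)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:heart}, $Z$ is a stability function on $\tilde\AA$, and $\Phi$ sends subobjects of $F\in\tilde\AA$ to subobjects of $A=\Phi(F)$ of the same class. By Lemma \ref{lem:hn}, it suffices to show for each $c\in\R$ that the subobjects $G\subset A$ in $\AA$ with $\Re Z(G)<c$ have finitely many classes.

This is a standard consequence of the support property of $\sigma$ (compare \cite[Section 5]{Bay19} and \cite[Lemma 5.2]{BLMS23}). Let $G_+\subset G$ and $A_+\subset A$ be the parts of the Harder-Narasimhan filtrations with phases above $\frac12$. Then $G_+\subset A_+$ and $\Re Z(A_+/G_+)\le0$. Summing $|Z|\le\Im Z+|\Re Z|$ over the Harder-Narasimhan factors of $G$ gives
\[
C^{-1}\|v(G)\|\le\Im Z(G)+\Re Z(G)-2\Re Z(G_+)\le\Im Z(A)+c-2\Re Z(A_+).\qedhere
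\]
\end{proof}

\subsection{Stability of skyscraper sheaves}

\begin{prop}
\label{prop:points}
Assume that all skyscraper sheaves on $X$ are $\sigma$-stable of phase one. Then for every $x\in\tilde X$ the sheaf $\C(x)$ is $\tilde\sigma$-semistable of phase one. It is stable if and only if $x\notin E$.
\end{prop}

\begin{proof}
Since $\Phi(\C(x))=\C(f(x))^{\oplus3}$, the sheaf $\C(x)$ lies in $\tilde\AA$ and has phase one. So it is semistable, and it is stable if and only if it is simple.

Let $x\notin E$, and let $0\to G\to\C(x)\to Q\to0$ be exact in $\tilde\AA$. The functor $f_*$ is t-exact and $\C(f(x))$ is simple, so $G$ or $Q$ lies in $\CC$. Objects of $\CC$ are supported on $E$, and have no non-zero maps to or from $\C(x)$. Hence $G=0$ or $Q=0$.

Let $x\in E$. There is a non-zero map $S_2\to\C(x)$ in $\tilde\AA$. It is not surjective, because $\Phi$ turns it into a map $\C(P)\to\C(P)^{\oplus3}$. So $\C(x)$ is not simple.
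\end{proof}

\subsection{The embedding}

What remains is formal. It only uses that Theorem \ref{thm:lift} applies to all points of $U$ near $\sigma$ as well.

\begin{prop}
\label{prop:continuous}
For $\sigma\in U$ the pair $\tilde\sigma$ has the support property, and $\sigma\mapsto\tilde\sigma$ is a continuous map $U\to\Stab_{\tilde v}(\Db(\tilde X))$.
\end{prop}

\begin{proof}
For $0\neq F\in\tilde\AA$, the functor $\Phi$ sends the first and the last Harder-Narasimhan factor of $F$ to a subobject and a quotient of $\Phi(F)$ with the same phases. Hence
\[
\phi^-_\sigma(\Phi(F))\le\phi^-_{\tilde\sigma}(F)\le\phi^+_{\tilde\sigma}(F)\le\phi^+_\sigma(\Phi(F)).
\]
By t-exactness this extends to all non-zero $F\in\Db(\tilde X)$. Write $\tilde\AA_\tau$ for the heart of $\tilde\tau$. It follows that for $\tau\in U$ with $d(\sigma,\tau)<\epsilon$,
\begin{equation}
\label{eq:close}
\text{all objects of $\tilde\AA_\tau$ have their $\tilde\sigma$-phases in $(-\epsilon,1+\epsilon)$.}
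\end{equation}

\emph{Support property.} Let $F\in\tilde\AA$ be $\tilde\sigma$-semistable of phase $\phi$. If $\phi=1$, then $\Phi(F)$ is $\sigma$-semistable, and the support property of $\sigma$ applies. Otherwise put $\epsilon=\min\{\phi,1-\phi\}>0$. The dual of $\Lambda_\R$ is spanned by $\Re Z$ and finitely many linear forms $\lambda$ with $\lambda(\C(P))=0$, so it suffices to bound $|\lambda(F)|/|Z(F)|$ for such a form.

By Theorem \ref{thm:deform} there is $c>0$, independent of $\epsilon\in(0,\frac12]$, such that the two deformations $\tau$ of $\sigma$ with central charges $Z\pm ic\epsilon\lambda$ keep $\C(P)$ stable and satisfy $d(\sigma,\tau)<\epsilon$. They lie in $U$, since the central charge of $\C(P)$ is unchanged. As $\epsilon\le\phi\le1-\epsilon$, \eqref{eq:close} gives
\[
\Hom(\tilde\AA_\tau[k],F)=0=\Hom(F,\tilde\AA_\tau[-k])\quad\text{for all }k\ge1.
\]
So $F\in\tilde\AA_\tau$, and $\Im Z(F)\pm c\epsilon\lambda(F)\ge0$. Since $\Im Z(F)=\sin(\pi\epsilon)|Z(F)|\le\pi\epsilon|Z(F)|$, we get $|\lambda(F)|\le\frac{\pi}{c}|Z(F)|$.

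\emph{Continuity.} Let $\tau\in U$ be close to $\sigma$, with central charge $W$. Theorem \ref{thm:deform} now applies to $\tilde\sigma$, and it suffices to show $\tilde\tau=(\tilde\sigma)_W$. The argument is a variant of \cite[Lemma 6.4]{Bri07}. Denote the hearts of $\tilde\tau$ and $(\tilde\sigma)_W$ by $\AA_1$ and $\AA_2$, and index their t-structures accordingly. Since $W$ is a stability function on both, $\AA_1\cap\AA_2[\pm1]=0$. We may assume that $d(\sigma,\tau)$ and $d(\tilde\sigma,(\tilde\sigma)_W)$ are less than $\frac12$. Then \eqref{eq:close} gives $\AA_1\subset\DD_2^{\ge-1}\cap\DD_2^{\le1}$, and taking orthogonals yields
\[
\DD_2^{\le-1}\subset\DD_1^{\le0},\qquad\DD_2^{\ge1}\subset\DD_1^{\ge0}.
\]
For $F\in\AA_1$ take the triangle $G\to F\to G'$ with $G\in\AA_2[1]$ and $G'\in\DD_2^{\ge0}$. Then $G\in\DD_1^{\le0}$. Also $G\in\DD_1^{\ge0}$, because this holds for $G'[-1]$ and $F$. So $G\in\AA_1\cap\AA_2[1]=0$. Dually, the truncation of $F$ in $\AA_2[-1]$ lies in $\AA_1$ and vanishes. Thus $\AA_1\subset\AA_2$, and nested hearts are equal.
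\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
By Lemma \ref{lem:simple} each $\sigma_{\alpha,\beta}$ lies in $U$. So $(\alpha,\beta)\mapsto\tilde\sigma_{\alpha,\beta}$ is a continuous map to $\Stab_{\tilde v}(\Db(\tilde X))$. By \eqref{eq:pullbacks}, the central charge of $f^*A$ has imaginary part
\[
3\,\Im Z_{\alpha,\beta}(A)=3\Bigl(H\cdot\ch_2^{B_0}(A)-\beta H^2\cdot\ch_1^{B_0}(A)+\frac{\beta^2-\alpha^2}{2}H^3\cdot\ch_0(A)\Bigr).
\]
This recovers $\beta$ and $\alpha$ continuously from $\tilde\sigma_{\alpha,\beta}$, so the map is an embedding. The statement on skyscraper sheaves is Proposition \ref{prop:points}.
\end{proof}

\begin{rmk}
\label{rmk:compare}
To make the central charge explicit, note that
\[
\ch(\Phi(F))=3f_*\bigl(\ch(F)\,e^{-E}\,(1+E^2/6)\bigr).
\]
Indeed, both sides equal $(3-[P])\ch(A)$ for $F=f^*A$, and $[P]$ for $F=S_1,S_2$, and these objects generate $K(\tilde X)$. Transport $\tilde\sigma_{\alpha,\beta}$ by $-\otimes\OO(E)$ and divide its central charge by three. The result is given by the formula for $Z_{\alpha,\beta}$ with $f^*H$, $f^*B_0+2E$, $f^*\Gamma-E^2/6$ in place of $H$, $B_0$, $\Gamma$. This is the central charge of \cite[Theorem 4.6]{MS19}. The heart used there is mapped into $\AA^{\alpha,\beta}(X)$ by $F\mapsto\Phi(F(-E))$, so it is contained in ours and hence equal to it. This comparison is not used in the proofs above.
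\end{rmk}

\end{document}
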